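\documentclass{article}

\title{A Short Proof of the Dimension Bound for Points on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of N.~Lutz and Stull's lower bound on the effective
Hausdorff dimension of $(x,ax+b)$. At each precision, we choose a second line
through the point by counting, and we expand its Kolmogorov complexity with the
chain rule. No auxiliary oracle is constructed, and the error at finite
precision is logarithmic.
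\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we derive a basic theorem of algorithmic fractal geometry from
counting and the chain rule for Kolmogorov complexity.

The \emph{effective Hausdorff dimension} $\dim(z)$ of a point $z\in\R^n$ is the
lower asymptotic rate at which the binary digits of $z$ carry algorithmic
information~\cite{Lutz03,Mayo02}. Turetsky~\cite{Ture11} proved that the points
of dimension 1 form a connected set in the plane, and J.~Lutz asked whether a
whole line can consist of such points. N.~Lutz and Stull showed that none can,
by proving the following theorem.

\begin{thm}[N.~Lutz and Stull~\cite{LutStu16}]\label{thm:main}
For all $a,b,x\in\R$,
\[\dim(x,ax+b)\geq\dim^{a,b}(x)+\min\big\{\dim(a,b),\,\dim^{a,b}(x)\big\}\,.\]
Moreover, $\dim(x,ax+b)=1+\min\{\dim(a,b),1\}$ for almost every $x\in\R$.
\end{thm}

\noindent They also deduced a bound on the classical Hausdorff dimension of
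generalized Furstenberg sets. H\'era, Shmerkin, and Yavicoli~\cite{HeShYa22}
later gave a classical proof of that consequence, and Ren and
Wang~\cite{RenWan23} obtained the sharp bound by much deeper methods. Those
results concern sets, whereas our subject is the pointwise theorem.

The original proof recovers the line from the point. This is only possible when
the line has low complexity, so the proof constructs, for each precision, an
oracle that lowers the complexity of the line while preserving several other
complexities. Relative to that oracle, it shows that every simple line through
the point is close to the given one, and it analyzes a machine that searches
for such a line. This pairing of an oracle construction with an ``enumeration
lemma'' has remained the standard method for bounds of this type; see, for
example,~\cite{Stull21,BusFie25,CsoStu26}.

Our proof does not recover the line. Among the lines through the point that are
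no more complex than the given line, we take one that is incompressible given
both the point and the given line. Expanding the complexity of this second line
shows directly that the point and the given line share much information. The
oracle, the search machine, and the parameters that tune them all disappear.
The only result about Kolmogorov complexity that we use, beyond immediate
consequences of the definition, is the chain rule for strings.

The ingredients have precedents. Considering the simple lines through the point,
and observing that each of them reveals part of $(a,b)$ and part of $x$, are
ideas of Lutz and Stull~\cite[Sections 3.1 and 3.2]{LutStu16}. Choosing a
maximally complex ``clone'' of an object is a known device in the study of
information inequalities. It is the algorithmic counterpart of the conditionally
independent copy of Zhang and Yeung~\cite{ZhaYeu98}, and Kaced and
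Romashchenko~\cite{KacRom11} applied it to points on a line over a finite field;
see also~\cite{RomZim17}. In Euclidean space, the closest technique is the
surrogate point method of Cholak, Cs\"ornyei, N.~Lutz, P.~Lutz, Mayordomo, and
Stull~\cite{CCLLMS25}, which Fiedler~\cite{Fied25} adapted to points on lines.
Those papers find their surrogates through a Cauchy--Schwarz argument and prove
different inequalities. Our contribution is the observation that a single clone
of the line suffices for Theorem~\ref{thm:main}.

We prove the sharper form of the theorem given in~\cite[Section 3]{LutStu16},
whose first term is a conditional dimension, and we prove it relative to every
oracle. One correction is needed. That section asserts that the oracle may be
omitted from the last term, and we show by example that it may not. The
correction does not affect the unrelativized theorem or its applications
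in~\cite{LutStu16}.

Section~\ref{sec:prelim} collects definitions and elementary facts.
Section~\ref{sec:main} contains the proof, followed by the example. In
Section~\ref{sec:app} we recover the Furstenberg set bound, and we close with a
remark on the finite-precision inequality behind the proof.

\section{Algorithmic Information Background}\label{sec:prelim}

Throughout, $r\geq2$ is an integer precision and logarithms are in base 2. We
write $f\lesssim g$ for $f\leq g+O(\log r)$, and $f\approx g$ when
$f\lesssim g\lesssim f$. Implicit constants may depend on the fixed real numbers
under discussion, but never on $r$ or on anything chosen after $r$.

\subsection{Complexity of Finite Objects}

Let $K(\sigma|\rho)$ be the length of a shortest program that makes a fixed
universal prefix-free machine output $\sigma$ when given $\rho$, and let
$K(\sigma)$ be the same quantity with $\rho$ empty. Integers, rationals, and
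tuples are encoded as strings in a standard way. Integers of magnitude $O(r)$
have complexity $O(\log r)$.

We say that $\rho$ \emph{determines} $\tau$ if $K(\tau|\rho)=O(\log r)$. We use
the following textbook facts~\cite{LiVit08}.
\begin{itemize}
\item[(K1)] \emph{Composition.}
$K(\sigma|\rho)\leq K(\sigma|\tau)+K(\tau|\rho)+O(1)$. In particular,
$K(\sigma|\rho)\lesssim K(\sigma|\tau)$ if $\rho$ determines $\tau$.
\item[(K2)] \emph{Enumeration.} If a fixed algorithm enumerates a set $S$ of size
at most $2^{O(r)}$ from $\rho$ and $O(\log r)$ further bits, then
$K(\sigma|\rho)\lesssim\log|S|$ for all $\sigma\in S$.
\item[(K3)] \emph{Incompressibility.} For every $\rho$, every nonempty finite set
$S$ has an element $\sigma$ with $K(\sigma|\rho)\geq\log|S|$. This follows from
Kraft's inequality $\sum_\sigma2^{-K(\sigma|\rho)}\leq1$.
\item[(K4)] \emph{Chain rule} (Kolmogorov and Levin). For objects of length $O(r)$,
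\[K(\sigma|\rho)+K(\tau|\sigma,\rho)\approx K(\sigma,\tau|\rho)
\approx K(\tau|\rho)+K(\sigma|\tau,\rho)\,.\]
\end{itemize}
As a special case of (K4),
\begin{equation}\label{eq:split}
K(\sigma|\rho)\approx K(\tau|\rho)+K(\sigma|\tau,\rho)
\quad\text{whenever $(\sigma,\rho)$ determines $\tau$.}
\end{equation}

\subsection{Complexity and Dimension of Points}

Let $B_\delta(z)$ be the open ball of radius $\delta$ about $z$. For
$z\in\R^n$, $z'\in\R^m$, and $s\in\N$, the usual
definitions~\cite{LutLut18} are
\begin{align*}
K_s(z)&=\min\big\{K(q):q\in B_{2^{-s}}(z)\cap\Q^n\big\}\,,\\
K_s(z|z')&=\max_{q'\in B_{2^{-s}}(z')\cap\Q^m}\;
\min_{q\in B_{2^{-s}}(z)\cap\Q^n}K(q|q')\,,
\end{align*}
and
\[\dim(z)=\liminf_{s\to\infty}\frac{K_s(z)}{s}\,,\qquad
\dim(z|z')=\liminf_{s\to\infty}\frac{K_s(z|z')}{s}\,.\]
A superscript $A\subseteq\N$ means that the universal machine has oracle $A$,
and a real number in a superscript stands for an oracle encoding its binary
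expansion. Facts (K1)--(K4) hold relative to every oracle. We also recall that,
for each $A$, almost every $x\in\R$ has $\dim^A(x)=1$. Indeed, for each $\ve>0$,
the set of $x$ with $K^A_s(x)\leq(1-\ve)s$ has measure $O(2^{-\ve s})$, and the
Borel--Cantelli lemma applies.

\subsection{Truncations}

A subscript on a real number or a point will always denote truncation:
$z_s=2^{-s}\lfloor2^sz\rfloor$, taken coordinatewise. For $s\leq r$, the
truncation $z_s$ has an encoding of length $O(r)$. The next observation is
routine, and versions of it appear in~\cite{LutStu16}. We include its proof.

\begin{obs}\label{obs:round}
Fix points $z,z'$, each in $\R$ or $\R^2$, and let $0\leq s\leq r$.
\begin{itemize}
\item[\textup{(i)}] Every rational point $q$ with $\|q-z\|=O(2^{-s})$ determines
$z_s$. In particular, $z_r$ determines $z_s$.
\item[\textup{(ii)}] $K_s(z)\approx K(z_s)$ and $K_r(z|z')\approx K(z_r|z'_r)$.
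\item[\textup{(iii)}] $K^{z'}_s(z)\lesssim K(z_s|z'_r)$. Hence
$\dim^{z'}(z)\leq\dim(z|z')$.
\end{itemize}
\end{obs}
\begin{proof}
For (i), only $O(1)$ points with coordinates in $2^{-s}\Z$ lie within
$O(2^{-s})$ of $q$, and $z_s$ is one of them. It is enough to supply $s$ and an
index.

By (i), every rational point of $B_{2^{-s}}(z)$ determines $z_s$. Conversely,
$z_s$ determines a rational point of that ball, namely the center of the dyadic
interval or square of side $2^{-s}$ containing $z$. The same holds for $z'$, so
(ii) follows from (K1). For (iii), note also that $z'_r$ can be computed from
$r$ and the oracle $z'$. Taking $s=r$ and using (ii) gives the last claim.
\end{proof}

\section{The Dimension of $(x,ax+b)$}\label{sec:main}

We prove Theorem~\ref{thm:main} in the following form. It implies the statement
in Section~\ref{sec:intro} by Observation~\ref{obs:round}(iii).

\begin{restated}[Full form]
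For all $a,b,x\in\R$ and $A\subseteq\N$,
\[\dim^A(x,ax+b)\geq\dim^A(x|a,b)
+\min\big\{\dim^A(a,b),\,\dim^{A,a,b}(x)\big\}\,.\]
Moreover, $\dim^A(x,ax+b)=1+\min\{\dim^A(a,b),1\}$ for almost every $x\in\R$.
\end{restated}

Every step below is valid with the oracle $A$ attached to each complexity and
each algorithm, so we leave $A$ out of the notation. Fix $a,b,x\in\R$, and write
\[y=ax+b\,,\qquad p=(x,y)\,,\qquad\ell=(a,b)\,.\]

The plan is as follows. A second line $w$ through $p$, at distance about
$2^{-t}$ from $\ell$, carries three successive pieces of information:
\begin{itemize}
\item[(i)] the first $t$ bits of $\ell$;
\item[(ii)] given $\ell$, the first $r-t$ bits of $x$;
\item[(iii)] whatever remains once $\ell$ and $p$ are both known.
\end{itemize}
Section~\ref{ssec:lines} verifies (i) and (ii). In Section~\ref{ssec:shared} we
choose $w$ so that its total information is at most $K(\ell_r)$, while (iii)
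alone accounts for $K(\ell_r|p_r)$. Then (i) and (ii) must fit inside the
difference, which is the information shared by $\ell_r$ and $p_r$.
Section~\ref{ssec:main} lets $r$ tend to infinity.

\subsection{Two Lines through a Point}\label{ssec:lines}

Fix an integer $c\geq|a|+|x|+3$. Call $w=(u,v)\in(2^{-r}\Z)^2$ a
\emph{candidate} if
\begin{equation}\label{eq:candidate}
\lfloor u\rfloor=\lfloor a\rfloor\qquad\text{and}\qquad
|ux_r+v-y_r|\leq c\,2^{-r}\,.
\end{equation}
Candidates lie in a bounded set that does not depend on $r$, so there are at
most $2^{O(r)}$ of them, each of length $O(r)$. The pair $\ell_r$ is a
candidate, because $|a_r|\leq|a|+1$ and
\[a_rx_r+b_r-y_r=a_r(x_r-x)+(a_r-a)x+(b_r-b)+(y-y_r)\,.\]

\begin{lem}\label{lem:lines}
For each candidate $w$ there is a $t\in\{0,\ldots,r\}$ such that $w$ determines
$\ell_t$ and $(w,\ell_r)$ determines $x_{r-t}$.
\end{lem}
\begin{proof}
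Applying~\eqref{eq:candidate} to both $w=(u,v)$ and $\ell_r$ gives $|u-a_r|<1$ and
\begin{equation}\label{eq:diff}
|(u-a_r)x_r+(v-b_r)|\leq2c\,2^{-r}\,.
\end{equation}
Let $t\in\{0,\ldots,r\}$ be largest with $|u-a_r|\leq2^{-t}$.
By~\eqref{eq:diff}, $|v-b_r|=O(2^{-t})$ as well. Thus $\|w-\ell\|=O(2^{-t})$,
and $w$ determines $\ell_t$ by Observation~\ref{obs:round}(i).

If $t=r$, then $x_{r-t}=\lfloor x\rfloor$ is a constant. Otherwise
$|u-a_r|>2^{-t-1}$, and dividing~\eqref{eq:diff} by $|u-a_r|$ gives
\[\left|x_r-\frac{b_r-v}{u-a_r}\right|\leq4c\,2^{-(r-t)}\,.\]
The fraction is computable from $(w,\ell_r)$ and is within $O(2^{-(r-t)})$ of
$x$, so it determines $x_{r-t}$ by Observation~\ref{obs:round}(i).
\end{proof}

\subsection{The Information Shared by a Point and a Line}\label{ssec:shared}

If $\ell_r$ is hard to describe given $p_r$, then many candidates are no more
complex than $\ell_r$. One of them must be hard to describe even given both
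$p_r$ and $\ell_r$, and that is the one we use.

\begin{lem}\label{lem:shared}
For each $r$ there is a $t\in\{0,\ldots,r\}$ such that
\[K(\ell_r)-K(\ell_r|p_r)\gtrsim K(\ell_t)+K(x_{r-t}|\ell_r)\,.\]
\end{lem}
\begin{proof}
Let $S$ be the set of candidates $w$ with $K(w)\leq K(\ell_r)$. This set
contains $\ell_r$. Given $p_r$ and the integers $r$, $K(\ell_r)$, $c$, and
$\lfloor a\rfloor$, which together take $O(\log r)$ bits, we can enumerate $S$
by running all programs of length at most $K(\ell_r)$ and
testing~\eqref{eq:candidate}. By (K3) and (K2), some $w\in S$ satisfies
\begin{equation}\label{eq:clone}
K(w|p_r,\ell_r)\geq\log|S|\gtrsim K(\ell_r|p_r)\,.
\end{equation}
Take the $t$ that Lemma~\ref{lem:lines} provides for this $w$. Then
\begin{align*}
K(\ell_r)&\geq K(w)
  &&\text{as $w\in S$}\\
&\approx K(\ell_t)+K(w|\ell_t)
  &&\text{by Lemma~\ref{lem:lines}, \eqref{eq:split}}\\
&\gtrsim K(\ell_t)+K(w|\ell_r)
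  &&\text{by (K1)}\\
&\approx K(\ell_t)+K(x_{r-t}|\ell_r)+K(w|x_{r-t},\ell_r)
  &&\text{by Lemma~\ref{lem:lines}, \eqref{eq:split}}\\
&\gtrsim K(\ell_t)+K(x_{r-t}|\ell_r)+K(w|p_r,\ell_r)
  &&\text{by (K1)}\\
&\gtrsim K(\ell_t)+K(x_{r-t}|\ell_r)+K(\ell_r|p_r)
  &&\text{by \eqref{eq:clone}.}\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the Theorem}\label{ssec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the chain rule,
\[K(p_r)\approx K(p_r|\ell_r)+K(\ell_r)-K(\ell_r|p_r)\,.\]
Since $K(p_r|\ell_r)\gtrsim K(x_r|\ell_r)$, Lemma~\ref{lem:shared} and
Observation~\ref{obs:round} give
\begin{equation}\label{eq:finite}
K_r(x,ax+b)\gtrsim K_r(x|a,b)
+\min_{0\leq t\leq r}\big\{K_t(a,b)+K^{a,b}_{r-t}(x)\big\}\,.
\end{equation}
Let $d<\min\{\dim(a,b),\dim^{a,b}(x)\}$ be any real number. There is a constant
$C$ such that $K_s(a,b)$ and $K^{a,b}_s(x)$ are both at least $ds-C$ for every
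$s\in\N$. The minimum in~\eqref{eq:finite} is therefore at least $dr-2C$.
Dividing by $r$ and letting $r\to\infty$, we obtain
$\dim(x,ax+b)\geq\dim(x|a,b)+d$. This proves the inequality.

Almost every $x$ has $\dim(x|a,b)\geq\dim^{a,b}(x)=1$, and hence
$\dim(p)\geq1+\min\{\dim(a,b),1\}$. The reverse inequality holds for all $x$.
Indeed, $K(p_r)\lesssim2r$ and $K(x_r)\lesssim r$ by (K2). Also,
$(x_r,a_rx_r+b_r)$ is within $O(2^{-r})$ of $p$, so $(\ell_r,x_r)$ determines
$p_r$, and $K(p_r)\lesssim K(\ell_r)+r$.
\end{proof}

The answer to J.~Lutz's question follows as in~\cite{LutStu16}.

\begin{cor}
On the line $\{(x,ax+b):x\in\R\}$, some two points have dimensions that differ
by at least 1.
\end{cor}
\begin{proof}
The point $(0,b)$ has dimension at most $\min\{\dim(a,b),1\}$, while almost
every point of the line has dimension $1+\min\{\dim(a,b),1\}$.
\end{proof}

\subsection{The Oracle in the Last Term}\label{ssec:oracle}

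The restatement in Section 3 of the arXiv version of~\cite{LutStu16} has
$\dim^{a,b}(x)$ where ours has $\dim^{A,a,b}(x)$. The two statements agree
whenever these dimensions are equal. This is the case when $A$ is computable,
and for almost every $x$ when $A$ is arbitrary. In general, however, the
statement with $\dim^{a,b}(x)$ is false.

\begin{obs}
There are $a,b,x\in\R$ and $A\subseteq\N$ such that
\[\dim^A(x,ax+b)=0\qquad\text{and}\qquad
\min\big\{\dim^A(a,b),\,\dim^{a,b}(x)\big\}=1\,.\]
\end{obs}
\begin{proof}
By Fubini's theorem, $\dim^{a,b}(x)=1$ for almost every $(a,b,x)$, and
$\dim^{x,y}(a)=1$ for almost every $(a,y,x)$. The bijection
$(a,b,x)\mapsto(a,ax+b,x)$ preserves Lebesgue measure, so some triple satisfies
both conditions with $y=ax+b$. Let $A$ encode $(x,y)$. Then $\dim^A(x,y)=0$, and
$\dim^A(a,b)\geq\dim^A(a)=1$.
\end{proof}

\section{The Application to Furstenberg Sets}\label{sec:app}

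For completeness, we check that the form of Theorem~\ref{thm:main} proved here
supports the application in~\cite{LutStu16}. The deduction is Lutz and Stull's.
It uses the following description of the classical Hausdorff dimension $\dim_H$.

\begin{thm}[Point-to-set principle; J.~Lutz and N.~Lutz~\cite{LutLut18}]\label{thm:p2s}
Every nonempty $E\subseteq\R^n$ satisfies
\[\dim_H(E)=\min_{A\subseteq\N}\,\sup_{z\in E}\,\dim^A(z)\,.\]
\end{thm}

For $\alpha,\beta\in(0,1]$, the class $F_{\alpha\beta}$ of Molter and
Rela~\cite{MolRel12} consists of the sets $E\subseteq\R^2$ with the following
property. The directions of the lines $L$ with $\dim_H(E\cap L)\geq\alpha$ form
a set of Hausdorff dimension at least $\beta$.

\begin{thm}[N.~Lutz and Stull~\cite{LutStu16}]
If $E\in F_{\alpha\beta}$, then $\dim_H(E)\geq\alpha+\min\{\alpha,\beta\}$.
\end{thm}
\begin{proof}
Let $A$ attain the minimum in Theorem~\ref{thm:p2s} for $E$, and let $\ve>0$.
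Slope is a locally bi-Lipschitz function of nonvertical direction, so the slopes
of the nonvertical lines $L$ above also form a set of dimension at least
$\beta$. By Theorem~\ref{thm:p2s}, one of these lines, say $y=ax+b$, has
$\dim^A(a,b)\geq\dim^A(a)>\beta-\ve$. The set $\{x:(x,ax+b)\in E\}$ has
dimension at least $\alpha$, so by the same theorem it contains an $x$ with
$\dim^{A,a,b}(x)>\alpha-\ve$. Theorem~\ref{thm:main} and
Observation~\ref{obs:round}(iii), relative to $A$, now give
\[\dim_H(E)\geq\dim^A(x,ax+b)\geq\alpha+\min\{\alpha,\beta\}-2\ve\,.\qedhere\]
\end{proof}

\section{Conclusion}

Inequality~\eqref{eq:finite} holds at every precision and assumes nothing about
$a$, $b$, or $x$, so it says more than the dimension bound. For instance,
suppose that $x$ is Martin-L\"of random relative to $(a,b)$, so that
$K^{a,b}_s(x)\geq s-O(1)$ for all $s$. Since
$K_r(a,b)\lesssim K_t(a,b)+2(r-t)$, inequality~\eqref{eq:finite} gives
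\[K_r(x,ax+b)\gtrsim r+\tfrac12K_r(a,b)\,,\]
which is a planar version of Fiedler's bound~\cite{Fied25} with logarithmic
error. It would be interesting to know how many of the other arguments that pair
an oracle construction with an enumeration lemma can be shortened by choosing a
clone.

\end{document}
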